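# Limits of rank two bundles on threefolds and theta-characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrin proved that a *reduced* degeneration of rank two bundles on a threefold, singular along a curve, produces a theta-characteristic. He conjectured that general degenerations are reduced. We prove a sharp version of his theorem for arbitrary degenerations, and a converse on every smooth projective threefold. On $\mathbb P^3$ we determine which line bundles on smooth curves arise from instanton sheaves in the boundary of the instanton moduli spaces. We also construct boundary divisors from every component of expected dimension of the Hilbert scheme of smooth curves. Mumford's non-reduced component then disproves Perrin's conjecture.

## 1. Introduction

### Setting

We work over $\mathbb C$. Let $X$ be a polarized smooth projective threefold, and let $A=\mathbb C[[\pi]]$.

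A rank two torsion-free sheaf $E$ is *singular along a curve* if $E^{**}$ is locally free and $Q_E=E^{**}/E$ is nonzero and pure of dimension one. A *smoothing* of $E$ is an $A$-flat coherent sheaf $\mathcal E$ on $X_A$ with special fibre $E$ and locally free generic fibre. Following [P], it is *reduced* if $\pi$ kills $\mathcal Ext^i(\mathcal E,\mathcal O)$ for all $i>0$.

Fix the line bundle $\Delta=\det E$. For a pure one-dimensional sheaf $T$ supported on a curve $C$, put
$$T^D=\mathcal Ext^2(T,\Delta)=\mathcal Hom(T,\mathcal H^2_C(\Delta)).$$
Then $T^{DD}=T$, and a map $T\to T^D$ is a bilinear form on $T$. Call $T$ a *theta sheaf* if it has a symmetric isomorphism $T\cong T^D$. A line bundle $L$ on a local complete intersection (lci) curve $C$ with normal bundle $N$ is a theta sheaf exactly when
$$L^2\cong\Delta\otimes\det N=\omega_C\otimes\Delta\otimes\omega_X^{-1}.\tag{1}$$

For $\dim T\le 1$, put $\delta(T)=\chi(T)-\frac12c_1(\Delta\otimes\omega_X^{-1})\cdot[T]$. This function is additive, and Serre duality gives $\delta(T^D)=-\delta(T)$ for pure $T$. Stability of one-dimensional sheaves refers to the slope $\delta/\deg$. It is the usual notion when $X$ has Picard number one or the support is irreducible.

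An *instanton sheaf* of charge $n$ is a rank two torsion-free sheaf on $\mathbb P^3$ with $c_1=0$, $c_2=n$ and
$$H^0(E(-1))=H^1(E(-2))=H^2(E(-2))=H^3(E(-3))=0.$$
These conditions are open. For $n>0$ such a sheaf is Gieseker stable [JMaT]. If it is not locally free, then it is singular along a curve and $H^*(Q_E(-2))=0$ [GJ], so $Q_E$ is semistable. The moduli space $\mathcal I(n)$ of instanton bundles is irreducible of dimension $8n-3$ [T]. We write $\partial\mathcal I(n)$ for its boundary in the Gieseker moduli space.

### Previous results

Perrin's main theorem [P, Théorème 0.1] says that if $E$ has a *reduced* smoothing, then $Q_E$ is a theta sheaf. Under the same hypothesis, a further class $\xi$ vanishes [P, Théorème 0.4]. He conjectured that a general deformation of vector bundles is reduced [P, Conjecture 0.7]. Chen [Ch] recently proved a length identity without reducedness for isolated point singularities, which is a case disjoint from ours.

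In the converse direction, results are known for special curves.

* Perrin [P, Théorème 0.6] smooths the kernel of $\mathcal O^2\to\theta(2)$ when $\theta$ is a theta-characteristic of a plane curve and $\xi=0$.
* Jardim, Markushevich and Tikhomirov [JMT1] construct $n$ divisors in $\partial\mathcal I(n)$ from rational curves. They raise the problem of which sheaves $Q_E$ occur for instanton sheaves in $\partial\mathcal I(n)$.
* Disjoint unions of rational curves are treated in [JMaT]. In [JMT2], components built from complete intersection curves are shown to meet $\overline{\mathcal I(n)}$.

### New results

**Theorem A.** *Let $E$ be singular along a curve and have a smoothing, not necessarily reduced. Let $Q$ be the part of $Q_E$ on a connected component of its support. Then $\delta(Q)=0$. The smoothing determines a finite filtration of $Q$ whose graded pieces carry symmetric forms, nondegenerate at the generic points of $\operatorname{Supp}Q$. Moreover:*

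1. *If $Q$ is semistable, all the graded pieces are theta sheaves.*
2. *If $Q$ is stable, for example of rank one on an integral curve, then $Q$ is a theta sheaf.*

For a reduced smoothing the filtration is trivial and the form is perfect, which is Perrin's theorem. Part 1 applies to every instanton sheaf in $\partial\mathcal I(n)$. Section 7 shows that neither stability hypothesis can be dropped.

**Theorem B.** *Fix $X$ and $\Delta$. For a nonzero pure one-dimensional sheaf $Q$, the following are equivalent.*

1. *$Q\cong Q_E$ for some $E$ of determinant $\Delta$, singular along a curve, that has a reduced smoothing.*
2. *The same holds with $E$ slope-stable.*
3. *$Q$ is a line bundle on an lci curve and satisfies (1).*

Together, Theorems A and B show that **a line bundle on a smooth curve in $X$ is $Q_E$ for some limit $E$ of rank two bundles, with $E^{**}$ locally free of determinant $\Delta$, if and only if it satisfies (1)**. The same holds on disjoint unions of integral lci curves.

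An *ineffective theta-characteristic* is a line bundle $\theta$ on $C$ with $\theta^2\cong\omega_C$ and $H^0(\theta)=0$.

**Theorem C.** *Let $C\subset\mathbb P^3$ be an lci curve of degree $d$ with an ineffective theta-characteristic $\theta$. Let $Z$ be the subscheme defined by $I_C^2$. For every $n\ge d+h^1(\mathcal O_Z(-2))$, there is an instanton sheaf $E$ of charge $n$ with $Q_E\cong\theta(2)$ that has a reduced smoothing.*

For $C$ smooth and connected of genus $g$, the bound reads $n\ge 11d+5g-5$. With Theorem A, this solves the problem of [JMT1] for line bundles $L$ on disjoint unions of integral lci curves, if the charge is allowed to vary: $L$ occurs exactly when $L(-2)$ is an ineffective theta-characteristic.

**Theorem D.** *Let $C\subset\mathbb P^3$ be a smooth connected curve of degree $d$ with an ineffective theta-characteristic $\theta$. Let $F$ be an instanton bundle, possibly trivial, with $H^2(S^2F)=H^1(F\otimes\theta(2))=0$. Let $E$ be the kernel of any surjection $F\to\theta(2)$.*

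1. *If the Hilbert scheme has dimension $4d$ at $C$, then $E$ has a smoothing.*
2. *If $H^1(N)=0$, then $E$ has a reduced smoothing.*
3. *Let $\mathbf H$ be a $4d$-dimensional irreducible component of the Hilbert scheme of smooth connected curves of degree $d$. For each $n\ge d$, there is an $(8n-4)$-dimensional irreducible component of $\partial\mathcal I(n)$ whose general point is such a sheaf $E$, with $C$ general in $\mathbf H$. This general point has a reduced smoothing if and only if $\mathbf H$ is generically reduced.*

Smooth rational curves have $H^1(N)=0$. So do nonspecial curves, which exist for every $g\ge1$ and $d\ge g+3$. Hence, for $n\geq 2$, the boundary $\partial\mathcal I(n)$ has at least $n+\binom{n-2}{2}$ divisorial components, compared with the $n$ of [JMT1].

Mumford [Mu] found a generically non-reduced component of dimension $56=4\cdot14$, whose general member is a smooth curve of degree $14$ and genus $24$. Theorem D therefore gives:

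**Corollary E.** *For every $n\ge14$, there is a divisorial component of $\partial\mathcal I(n)$ whose general point has no reduced smoothing.*

This disproves [P, Conjecture 0.7]. These sheaves have $\xi\ne0$, so reducedness cannot be removed from [P, Théorème 0.4].

We do not determine which non-invertible theta sheaves occur in limits.

The sheaf $\mathcal Ext^1(\mathcal E,\mathcal O)$ and the class $\xi$ are Perrin's tools. The filtration in Theorem A is of Jantzen type. Lemma 3.1 is a variant of the Serre construction, in the spirit of the self-dual resolutions of [EPW]. Section 4 uses the classical monad description of instantons [BH, OSS].

## 2. Proof of Theorem A

Let $\mathcal E$ be a smoothing, let $C=\operatorname{Supp}Q_E$, and let $j:X_A\setminus C\to X_A$ be the inclusion. The curve $C$ has codimension three in the regular scheme $X_A$, and $\mathcal E$ is locally free off $C$. Since $E$ has projective dimension one, flatness gives a locally free resolution
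$$0\to V_1\to V_0\to\mathcal E\to0.\tag{2}$$
Put
$$\tilde\Delta=\det\mathcal E,\qquad V^\dagger=\mathcal Hom(V,\tilde\Delta),\qquad \mathcal D=\mathcal H^3_C(\tilde\Delta),\qquad M=\mathcal Ext^1(\mathcal E,\tilde\Delta).$$
The sheaf $M$ is supported on $C$, so a power of $\pi$ kills it. We write $[\pi^i]$ for the kernel of $\pi^i$. The local cohomology sequence gives $\mathcal D[\pi]=\mathcal H^2_C(\Delta)$.

**Lemma 2.1.** *There is a symmetric form $\langle\ ,\ \rangle:M\otimes M\to\mathcal D$ inducing $M\cong\mathcal Hom(M,\mathcal D)$. Moreover $M/\pi M\cong Q_E^D$ and $M[\pi]\cong Q_E$, and the wedge product gives $\mathcal E\cong\mathcal E^\dagger$.*

*Proof.* For a vector bundle $V$ on $X_A$, depth considerations give $j_*j^*V=V$, $R^1j_*j^*V=0$ and $R^2j_*j^*V=\mathcal Hom(V^\dagger,\mathcal D)$. Apply $Rj_*$ to (2) and to its dual, both of which are exact off $C$. We get
$$j_*j^*\mathcal E=\mathcal E,\qquad R^1j_*j^*\mathcal E^\dagger=M,\qquad R^1j_*j^*\mathcal E=\mathcal Hom(M,\mathcal D).$$
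Cup products are compatible with connecting maps. So the evaluation pairing between the last two sheaves is, up to sign, the cup product into $R^2j_*j^*\tilde\Delta=\mathcal D$.

The wedge product identifies $\mathcal E$ with $\mathcal E^\dagger$ off $C$, hence everywhere. This yields a perfect form on $M$. It is symmetric because it is the cup product of two classes of degree one, followed by an alternating form.

Finally, $M/\pi M=\mathcal Ext^1(E,\Delta)=Q_E^D$. Therefore $M[\pi]\cong\mathcal Hom(M/\pi M,\mathcal D)=Q_E^{DD}=Q_E$. ∎

Now replace $M$ by its part on the chosen connected component, so that $M[\pi]=Q$ and $M/\pi M=Q^D$. Additivity gives $\delta(Q)=\delta(Q^D)$. Hence $\delta(Q)=0$.

Define
$$Q_i=Q\cap\pi^iM\cong M[\pi^{i+1}]/M[\pi^i],\qquad G_i=Q_i/Q_{i+1}.$$
For local sections $u,v$ of $M[\pi^{i+1}]$, set
$$(\pi^iu,\pi^iv)_i=\langle\pi^iu,v\rangle=\langle u,\pi^iv\rangle .$$
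This is a well-defined symmetric form on $Q_i$ with values in $\mathcal D[\pi]$. It vanishes if one argument lies in $Q_{i+1}$, so it descends to $G_i$.

At a generic point of $C$, the stalk of $\mathcal D$ is the injective hull of the residue field. By Matlis duality, the orthogonal of $M[\pi^{i+1}]$ is $\pi^{i+1}M$ there. Thus the form on $G_i$ is nondegenerate at that point.

Suppose that $Q$ is semistable. Then its subsheaves have $\delta\le0$. Every quotient $T$ of $Q^D$ has $\delta(T)\ge0$, as one sees by removing the zero-dimensional torsion of $T$ and dualizing. Each $\pi^iM/\pi^{i+1}M$ is a quotient of $Q^D$, so
$$0\le\sum_i\delta(\pi^iM/\pi^{i+1}M)=\delta(M)=\sum_i\delta(Q_i)\le0 .$$
It follows that $\delta(Q_i)=0$ and $\delta(G_i)=0$ for all $i$.

Each $G_i$ is pure, since a nonzero zero-dimensional subsheaf would have a preimage in $Q$ with $\delta>0$. So $G_i\to G_i^D$ is injective. Its cokernel has finite length, equal to $\delta(G_i^D)-\delta(G_i)=0$. This proves part 1.

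If $Q$ is stable, the last nonzero $Q_i$ equals $Q$, because $\delta(Q_i)=0$. Then $Q=G_i$, which proves part 2. ∎

## 3. Proof of Theorem B

The implication $2\Rightarrow1$ is trivial.

### Proof of $1\Rightarrow3$

For a reduced smoothing, Lemma 2.1 gives $M\cong Q\cong Q^D$. At a closed point $z$ of the support, $Q$ has a minimal resolution
$$0\to\mathcal O^{r'}\to\mathcal O^{r+r'}\to\mathcal O^r$$
over $\mathcal O_{X,z}$, with $r,r'\ge1$. Its minimal resolution over $\mathcal O_{X_A,z}$ is the cone of $\pi$ on the pullback of this complex. So $M$ needs $r$ generators and $2r+r'$ relations.

On the other hand, the dual of (2) presents $M$ with only two more relations than generators. Hence $r+r'\le2$, and so $r=r'=1$. Thus $Q$ is a line bundle on an lci curve, and $Q\cong Q^D$ is condition (1). ∎

### Two lemmas

From now on $V^\dagger=V^*\otimes\Delta$.

**Lemma 3.1.** *Let $L$ be a line bundle on an lci curve $C$ satisfying (1). Let $U\to L$ be a surjection from a vector bundle with $H^i(U^*\otimes U^\dagger)=0$ for $i=1,2$. Then there are a vector bundle $B$, a nondegenerate alternating form $\eta:B\otimes B\to\Delta$, and an exact sequence*
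$$0\to U^\dagger\xrightarrow{a}B\xrightarrow{b}U\to L\to0\qquad\text{with}\quad \eta(a\phi,v)=\phi(bv).\tag{3}$$

*Proof.* Let $S=\ker(U\to L)$. Then $\mathcal Hom(S,U^\dagger)=U^*\otimes U^\dagger$ and $\mathcal Ext^1(S,U^\dagger)=\mathcal Hom(U,L^D)$. By the vanishing of $H^2$, the surjection $U\to L\cong L^D$ comes from a global extension $0\to U^\dagger\to B\to S\to0$.

Locally write $U=\mathcal O\oplus U'$ with $U'$ mapping to zero in $L$, so that $S=I_C\oplus U'$. The extension is then the sum of a Koszul extension $0\to\mathcal O\to\mathcal O^2\to I_C\to0$ and the split extension of $U'$ by $U'^\dagger$. So $B$ is locally free. The determinant form on $\mathcal O^2$ and the hyperbolic form on $U'^\dagger\oplus U'$ give a local alternating form satisfying (3).

Two such forms differ by an alternating form on $S$, that is, by a section of $\wedge^2U^*\otimes\Delta$. This bundle has no $H^1$, so a global $\eta$ exists. By (3), it is nondegenerate off $C$. Since $C$ has codimension two, it is nondegenerate everywhere. ∎

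**Lemma 3.2.** *Let $\Gamma$ be a polarized smooth projective curve of genus at least two. Let $W$ be a rank four bundle on $\Gamma$ with a nondegenerate alternating form valued in a line bundle. For $k\gg0$ and general $\sigma\in H^0(W(k))$, the bundle $W_\sigma=\sigma^\perp/\mathcal O(-k)$ is stable.*

*Proof.* Let $\mathfrak g=\mathfrak{sp}(W)$. A nonzero section of $\mathfrak g\otimes\omega_\Gamma$ is non-scalar at a general point. So we can successively choose finitely many distinct points $z_i$ and lines $l_i\subset W_{z_i}$ such that no nonzero section preserves all the $l_i$.

For $k\gg0$ there is a nowhere vanishing $\sigma$ with $\sigma(z_i)\in l_i$ for all $i$. Let $\mathfrak p\subset\mathfrak g$ be the stabilizer of the line subbundle spanned by $\sigma$, and let $\mathfrak u$ be its nilradical. Then $H^0(\mathfrak p\otimes\omega_\Gamma)=0$. The Killing form gives $(\mathfrak g/\mathfrak u)^*\cong\mathfrak p$, so $H^1(\mathfrak g/\mathfrak u)=0$.

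Evaluation on $\sigma$ gives an exact sequence
$$0\to\mathfrak{sl}(W_\sigma)\to\mathfrak g/\mathfrak u\to W(k)\to0 .$$
Its connecting map $H^0(W(k))\to H^1(\mathfrak{sl}(W_\sigma))$ is therefore surjective. Up to sign, this is the Kodaira–Spencer map of the family $W_\sigma$. Indeed, if $\dot\sigma=\phi\sigma$ locally with $\phi\in\mathfrak g$, then $1+\epsilon\phi$ trivializes the deformation locally.

So the family is versal at $\sigma$ among bundles of fixed determinant. Stable bundles form a dense open substack of the stack of such bundles, and the lemma follows. ∎

### Proof of $3\Rightarrow2$

Let $Q=L$ be a line bundle on $C$ as in part 3. Consider a coherent sheaf $\mathcal G$ on $X_A$ with an alternating $\Delta$-valued form. Call it *admissible* if:

* $\mathcal G$ is $A$-flat, locally free off $C$, of projective dimension at most one, and $\pi\,\mathcal Ext^1(\mathcal G,\mathcal O)=0$;
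* its special fibre $G$ is torsion-free, $G^{**}$ is locally free, $G^{**}/G\cong L$, and the induced form on $G^{**}$ is nondegenerate.

An admissible sheaf of rank two is a reduced smoothing of the required kind.

**Step 1: large rank.** Apply Lemma 3.1 to $U=\mathcal O(-k)^{t}$, with $k\gg0$ and $t\ge2$. On $X_A$ set
$$\mathcal G=\operatorname{coker}\big((a,\pi):U^\dagger\to B\oplus U^\dagger\big).$$
By (3), the alternating form
$$\langle(v,\phi),(v',\phi')\rangle=\pi\,\eta(v,v')-\phi(bv')+\phi'(bv)$$
descends to $\mathcal G$.

The sheaf $\mathcal G$ is flat because $a$ is injective. Its $\mathcal Ext^1$ is the cokernel of the dual of $(a,\pi)$, which is killed by $\pi$ and supported on $C$. Its special fibre is $S\oplus U^\dagger\subset U\oplus U^\dagger$, with the hyperbolic form. So $\mathcal G$ is admissible of rank $2t$.

**Step 2: lowering the rank.** Let $\mathcal G$ be admissible of rank $r\ge4$. On the fibre $G\otimes\mathbb C(z)$, the form has rank $r$ if $z\notin C$. If $z\in C$ it has rank $r-2$, because that fibre maps onto a hyperplane of $G^{**}\otimes\mathbb C(z)$.

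Take $k\gg0$, so that $G(k)$ is globally generated and its sections lift to $\mathcal G(k)$. The sections $\sigma$ for which $\langle\sigma,\cdot\rangle$ vanishes at $z$ have codimension at least $4$ if $z\notin C$, and at least $2$ if $z\in C$. So for general $\sigma$, the map $\langle\sigma,\cdot\rangle:G\to\Delta(k)$ is surjective. Lift $\sigma$ to $X_A$. The map stays surjective, by Nakayama's lemma and properness.

Put $\mathcal G'=\sigma^\perp/\mathcal O(-k)$. Locally, $\mathcal G$ is the orthogonal sum of $\mathcal G'$ and a free hyperbolic plane. In particular, the maps $\mathcal G\leftarrow\sigma^\perp\to\mathcal G'$ induce an isomorphism $G^{**}/G\cong G'^{**}/G'$. Hence $\mathcal G'$ is admissible of rank $r-2$. Repeating this, we reach rank two.

**Step 3: stability.** Fix a smooth curve $\Gamma$ of genus at least two, disjoint from $C$ and cut out by two members of $|\mathcal O(l)|$ for some $l$. In the last reduction, from rank four to rank two, take $k$ so large that $H^0(G(k))\to H^0(G(k)|_\Gamma)$ is onto and Lemma 3.2 applies.

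For general $\sigma$, the resulting special fibre $E$ is stable on $\Gamma$. By openness, it is stable on the general such complete intersection. Hence $E$ is slope-stable. ∎

## 4. Matrix equations on $\mathbb P^3$

In Sections 4–6 we take $X=\mathbb P^3$ and $\Delta=\mathcal O$. We let $L=\theta(2)$, where $\theta$ is an ineffective theta-characteristic on an lci curve $C$ of degree $d$.

Let $J$ denote the standard symplectic matrix of any even size. For a $k\times2l$ matrix $b$ of linear forms, put
$$\mu(b)=bJb^t\in H^0\big(\wedge^2(\mathcal O(1)^k)\big).$$
If $\mu(b)=0$, we get a complex in degrees $-1,0,1$:
$$P_b=\big[\mathcal O(-1)^k\xrightarrow{Jb^t}\mathcal O^{2l}\xrightarrow{\ b\ }\mathcal O(1)^k\big].$$
The bundles $\mathcal O(i)$ with $|i|\le2$ have no higher cohomology. So Ext groups between such complexes are computed by the complex of global homomorphisms, which lies in degrees $0,1,2$.

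Every instanton bundle $F$ of charge $m$ is the cohomology of some $P_c$, with $c$ of size $m\times(2m+2)$. In a family of instanton bundles, $c$ can be chosen to vary regularly, locally on the base; see [BH] and [OSS, Ch. II, §§3–4]. Computing cohomology with the symmetric part of $P_c\otimes P_c$ gives
$$\operatorname{coker}d\mu_c=H^2(S^2F).\tag{4}$$

**Lemma 4.1.** *There is a $d\times2d$ matrix $b$ with $\mu(b)=0$ and $P_b\simeq L[-1]$.*

*Proof.* Serre duality gives $H^1(\theta)=0$. So $\theta(1)$ is $0$-regular, with $h^0=d$. Apply Lemma 3.1 to the surjection $U=H^0(\theta(1))\otimes\mathcal O(1)\to L$. Sequence (3) shows that $B(-1)$ and $B(-2)$ have no cohomology. By Serre duality and $B\cong B^*$, neither has $B(-3)$. Thus $B$ is $0$-regular, hence globally generated. Since $c_1(B)=0$, it is trivial. Now choose a symplectic basis. ∎

Fix such a $b$, an instanton bundle $F\simeq P_c$, and a surjection $p:F\to L$ with kernel $E$. The class $p\in\operatorname{Ext}^1(P_c,P_b)$ is represented by matrices of linear forms $x$, of size $d\times(2m+2)$, and $y$, of size $m\times2d$, such that
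$$bJy^t+xJc^t=0.$$
The map $p$ is the one induced by $x$. The same complex of homomorphisms gives
$$\operatorname{coker}\big((x,y)\mapsto bJy^t+xJc^t\big)=\operatorname{Ext}^1(F,L)=H^1(F\otimes L).\tag{5}$$

For a scalar $s$, define
$$\Psi_s(b,x,y,c)=\big(\mu(b)+s\mu(x),\ \ bJy^t+xJc^t,\ \ \mu(c)+s\mu(y)\big).$$
Our data form a zero of $\Psi_0$.

**Lemma 4.2.** *Suppose that this zero lifts to a solution of $\Psi_s=0$ over $A$, where $0\ne s\in\pi A$. Then $E$ has a smoothing, which is reduced if $s=\pi$.*

*Proof.* Using the lifted matrices, set
$$\beta=\begin{pmatrix}b&x\\ sy&c\end{pmatrix},\qquad\alpha=\begin{pmatrix}Jb^t&Jy^t\\ sJx^t&Jc^t\end{pmatrix}.$$
The equations give $\beta\alpha=0$. Modulo $\pi$, the complex $(\alpha,\beta)$ is an extension of $P_c$ by $P_b$ with connecting map $p$. Its only cohomology is therefore $E$, in degree zero.

Hence $\beta$ is surjective, and $\mathcal E=\ker\beta/\operatorname{im}\alpha$ is flat with special fibre $E$. It has projective dimension at most one, and $\mathcal Ext^1(\mathcal E,\mathcal O)=\operatorname{coker}\alpha^t$. Now
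$$\begin{pmatrix}b&sx\\ y&c\end{pmatrix}\begin{pmatrix}s&0\\0&1\end{pmatrix}=\begin{pmatrix}s&0\\0&1\end{pmatrix}\beta ,$$
and the leftmost matrix has the same image as $\alpha^t$. So $s$ kills $\operatorname{coker}\alpha^t$. In particular, the generic fibre is locally free. ∎

### Perrin's class

We identify $\mathcal Tor_1(L,L)=N^*\otimes L^2$ with $N$, using (1). A surjection $V\to L$, $v\mapsto\bar v$, from a vector bundle, with kernel $S$, gives
$$0\to N\to S\otimes L\to\ker(V\otimes L\to L^2)\to0 .\tag{6}$$
The formula $v\wedge w\mapsto v\otimes\bar w-w\otimes\bar v$ maps $\wedge^2V$ to the last term. Composing with the connecting map, we obtain
$$\rho_V:H^0(\wedge^2V)\to H^1(N).$$
This construction is natural for morphisms $V\to V'$ over $L$.

Trivialize $\wedge^2F$, and put $\xi(F,p)=\rho_F(1)$. Let $K=\ker(F|_C\to L)\cong L^{-1}$. Then $\xi(F,p)$ is the class of the extension
$$0\to N^*\otimes L\to E|_C\to K\to0.\tag{7}$$
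This is Perrin's class, in the form given in [P, Remarque 3.11].

**Lemma 4.3.** *Let $U=\mathcal O(1)^d\to L$ be the cokernel map of $b$.*

1. *$\rho_U$ induces an isomorphism $\operatorname{coker}d\mu_b\cong H^1(N)$.*
2. *$\rho_U(\mu(x))=\xi(F,p)$, for the trivialization of $\wedge^2F$ determined by $P_c$.*

*Proof.* Let $R$ be the resolution (3) of $L$, placed in degrees $-2,-1,0$. Let $R^-$ be the antisymmetric summand of $R\otimes R$.

The transposition acts on $\mathcal Tor_i(L,L)=\wedge^iN^*\otimes L^2$ by $(-1)^i$. Indeed, in terms of a local Koszul resolution with generators $e_1,e_2$, the Tor algebra is the exterior algebra on the classes $e_j\otimes1-1\otimes e_j$. Therefore $R^-\simeq N[1]$. More precisely, the natural map $R\otimes R\to[S\otimes L\to U\otimes L]$ restricts to a quasi-isomorphism
$$R^-\to\big[S\otimes L\to\ker(U\otimes L\to L^2)\big].$$

The terms of $R^-$ have no higher cohomology. Its last differential is $B\otimes U\to\wedge^2U$, $v\otimes u\mapsto bv\wedge u$. On global sections this has the same image as $d\mu_b$. Taking hypercohomology in degree zero proves part 1.

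For part 2, let $V'=\operatorname{coker}(Jc^t)$. This is a vector bundle containing $F$ as a subbundle. Since $xJc^t=-bJy^t$, the composite $\mathcal O^{2m+2}\xrightarrow{x}U\to L$ factors through $V'$, and it restricts to $p$ on $F$.

The bivector $J\in\wedge^2\mathcal O^{2m+2}$ maps to $\mu(x)$ in $\wedge^2U$. In $\wedge^2V'$ it maps to a generator of $\wedge^2F$, because $F$ is the symplectic reduction of $\mathcal O^{2m+2}$ by the isotropic subbundle $\operatorname{im}(Jc^t)$. Naturality of $\rho$ now gives part 2. ∎

The next lemma is the case of [P, Théorème 0.4] that we need. We include a short proof.

**Lemma 4.4.** *If $E$ has a reduced smoothing, then $\xi(F,p)=0$.*

*Proof.* Lemma 2.1 gives an exact sequence $0\to\mathcal E\to V_0^*\to V_1^*\to L\to0$ on $\mathbb P^3_A$. Hence
$$\mathcal Tor_2^{\mathbb P^3_A}(L,\mathcal O_C)=\ker(E|_C\to V_0^*|_C).$$
The map on the right is induced by the wedge product. It is zero, because $E$ maps into the line subbundle $K\subset F|_C$.

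The conormal bundle of $C$ in $\mathbb P^3_A$ is $N^*\oplus\mathcal O_C$. Therefore
$$E|_C\cong\wedge^2(N^*\oplus\mathcal O_C)\otimes L\cong K\oplus(N^*\otimes L).$$
Apply $\operatorname{Hom}(K,-)$ to (7) and count dimensions. The map $\operatorname{Hom}(K,E|_C)\to\operatorname{Hom}(K,K)$ must be onto, so (7) splits. ∎

## 5. Proof of Theorem C

The curve $C$ may be obstructed. We compensate for this by varying $F$ so that $\xi$ vanishes transversally.

Let $u,v$ be linear forms with no common zero on $C$. The Koszul sequence
$$0\to\mathcal O_Z(-1)\to\mathcal O_Z^2\to\mathcal O_Z(1)\to0$$
has a class $e(u,v)\in H^1(\mathcal O_Z(-2))$.

**Lemma 5.1.** *The classes $e(u,v)$ span $H^1(\mathcal O_Z(-2))$.*

*Proof.* Fix $(u,v)$. On the affine cover $\{u\ne0\},\{v\ne0\}$ of $Z$, the class is represented, up to sign, by $1/(uv)$. A linear functional vanishing on all the classes also vanishes on the Taylor coefficients of
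$$e(u-tu',v-t'v')=\pm\sum_{i,j\ge0}t^it'^j\left[\frac{u'^iv'^j}{u^{i+1}v^{j+1}}\right].$$
Powers of linear forms span the forms of each degree. So the functional vanishes on every class $[f/(u^{i+1}v^{j+1})]$ with $\deg f=i+j$. These span the Čech cohomology. ∎

### 't Hooft bundles

Take $m+1$ general pairs $(u_i,v_i)$, for $0\le i\le m$. They define disjoint lines $\ell_i$ that miss $C$. Let $Y=\bigcup\ell_i$, and pull back the Koszul extension of each $I_{\ell_i}(1)$ to $I_Y(1)$. The linear combination of these extensions with coefficients $\lambda\in\mathbb C^{m+1}$ is an extension
$$0\to\mathcal O(-1)\to F_\lambda\to I_Y(1)\to0.\tag{8}$$
Its restriction to $Z$ has class $e(\lambda)=\sum\lambda_ie_i$, where $e_i=e(u_i,v_i)$.

If all $\lambda_i\ne0$, then $F_\lambda$ is a classical 't Hooft instanton bundle of charge $m$. It satisfies $H^2(S^2F_\lambda)=0$. To see this, tensor (8) by $F_\lambda$, and use $H^2(F_\lambda(\pm1))=0$ and $F_\lambda(1)|_Y\cong\mathcal O_Y(1)^2$.

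### Making $\xi$ vanish transversally

Let $m=n-d\ge h^1(\mathcal O_Z(-2))$. By Lemma 5.1 and generality, any $m$ of the $e_i$ span. So the linear map $e$ is surjective, and no fibre lies in a coordinate hyperplane. Thus every fibre of $e$ meets $(\mathbb C^*)^{m+1}$.

A general section of the globally generated bundle $L$ embeds $\mathcal O_C(-2)$ in $\theta$. Hence $H^0(\mathcal O_C(-2))=0$, and
$$H^1(N^*(-2))=\ker\big(H^1(\mathcal O_Z(-2))\to H^1(\mathcal O_C(-2))\big).$$
Let $\Sigma$ be the affine space of those $\lambda$ for which $\gamma(\lambda)=e(\lambda)-e_0$ lies in this kernel. The map $\gamma:\Sigma\to H^1(N^*(-2))$ is affine-linear and surjective.

Put $\iota=(v_0,-u_0)^t$ and $\kappa=(u_0,v_0)$. For $\lambda\in\Sigma$, the bundle $F_\lambda|_Z$ is obtained from $\mathcal O_Z^2$ by regluing with the automorphisms $1+\iota\gamma_{ij}\kappa$. Here $(\gamma_{ij})$ is a cocycle in $N^*(-2)$ representing $\gamma(\lambda)$, which we choose affine-linear in $\lambda$. In particular $F_\lambda|_C=\mathcal O_C^2$.

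Choose two general sections $p_1,p_2$ of $L$. They define surjections
$$p_\lambda:F_\lambda\to\mathcal O_C^2\to L,$$
and $\tau=v_0p_1-u_0p_2\in H^0(L(1))$ has finitely many zeros.

The extension (7) depends only on $F|_Z$ and $p$, since $I_C^2F\subset I_CE$. The regluing changes it by the cocycle
$$K\xrightarrow{\ \kappa\ }\mathcal O_C(1)\xrightarrow{\gamma_{ij}}N^*(-1)\xrightarrow{\ \tau\ }N^*\otimes L .$$
The bundle $K\cong L^{-1}$ is embedded in $\mathcal O_C^2$ by $(p_2,-p_1)^t$, so the first arrow is $-\tau$. Consequently
$$\xi(F_\lambda,p_\lambda)=\xi_0\pm\tau^2\gamma(\lambda)$$
for a constant $\xi_0$ and a fixed sign.

The map $\tau^2:N^*(-2)\to N^*\otimes L^2$ has cokernel of finite length, so it is surjective on $H^1$. Thus $\xi:\Sigma\to H^1(N)$ is affine-linear and surjective. Its zero set is a nonempty union of fibres of $e$. It therefore contains a point $\lambda^*$ with all coordinates nonzero.

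### Solving the equations

Near $\lambda^*$ in $\Sigma$, choose matrices $c(\lambda)$ for $F_\lambda$ that vary regularly. We have $H^1(F_\lambda\otimes L)=H^1(L)^2=0$. So by (5), the cocycles $(x,y)$ form a vector bundle, and we can choose regular $x(\lambda),y(\lambda)$ representing $p_\lambda$.

By Lemma 4.3, the class of $\mu(x(\lambda))$ in $\operatorname{coker}d\mu_b$ equals $\xi(F_\lambda,p_\lambda)$ times an invertible function of $\lambda$. So this class vanishes at $\lambda^*$ and has surjective differential there. Choose $b'$ with $d\mu_b(b')+\mu(x(\lambda^*))=0$.

Keeping $b$ fixed, define
$$\Phi_s(b',x,y,c)=\big(d\mu_b(b')+s\mu(b')+\mu(x),\ \ (b+sb')Jy^t+xJc^t,\ \ \mu(c)+s\mu(y)\big).$$
We have constructed a zero of $\Phi_0$, and we claim that $\Phi_0$ is a submersion there. Its last two components form a submersion, by (4) and (5). The kernel of their differential contains the $b'$-directions and the $\lambda$-directions. Under the first component, the former map onto $\operatorname{im}d\mu_b$, and the latter surject onto $\operatorname{coker}d\mu_b$. This proves the claim.

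By Hensel's lemma, the zero lifts to a solution of $\Phi_\pi=0$ over $A$. Then $\Psi_\pi(b+\pi b',x,y,c)=0$. By Lemma 4.2, the instanton sheaf $\ker p_{\lambda^*}$, of charge $m+d=n$, has a reduced smoothing. ∎

## 6. Proof of Theorem D

**Part 2.** If $H^1(N)=0$, then $d\mu_b$ is surjective by Lemma 4.3. Together with (4) and (5), this shows that $\Psi_0$ is a submersion at $(b,x,y,c)$. Apply Hensel's lemma and Lemma 4.2 with $s=\pi$.

**Part 1.** Let $\mathbf T$ be the scheme of $d\times2d$ matrices of linear forms satisfying $\mu=0$. It is cut out by $5d(d-1)$ equations in $8d^2$ variables, so its expected dimension is $3d^2+5d$. We show that this is its dimension at $b$.

Near $b$, the universal complex is a fibrewise resolution of a $\mathbf T$-flat sheaf, because it is a resolution at $b$. By Nakayama's lemma, this sheaf is locally cyclic. So it is a line bundle on a flat family of curves, and these curves are smooth and connected near $b$. This defines a morphism from a neighbourhood of $b$ to the Hilbert scheme.

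Each $P_{b_1}$ is self-dual, so $\operatorname{coker}b_1$ satisfies (1). On a given curve there are only finitely many such line bundles.

Suppose that $\operatorname{coker}b_1\cong\operatorname{coker}b_2$. The isomorphism lifts to an isomorphism of complexes $f:P_{b_1}\to P_{b_2}$. Each complex has a self-duality with middle component $J$. This self-duality is unique up to a scalar, since a line bundle on a smooth connected curve is simple. Hence $f^0J(f^0)^t$ is a multiple of $J$, and after rescaling $f$ we may take $f^0$ to be symplectic.

So each fibre of the morphism to the Hilbert scheme lies in finitely many orbits of $GL_d\times Sp_{2d}$. It follows that
$$\dim_b\mathbf T\le4d+(3d^2+d)=3d^2+5d .$$

By (4) and (5), the scheme $\{\Psi_0=0\}$ then has the expected dimension at $(b,x,y,c)$. Now regard $s$ as an additional variable. By Krull's theorem, every component of $\{\Psi_s=0\}$ through our point has strictly larger dimension. So $s$ does not vanish identically on it.

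Choose an irreducible curve in such a component, passing through the point, on which $s\not\equiv0$. Normalizing and completing gives a solution over $A$ with $0\ne s\in\pi A$. Lemma 4.2 applies.

**Part 3.** Put $m=n-d$. Let $\mathbf H^\circ\subset\mathbf H_{\rm red}$ be a smooth dense open set that meets no other component and on which $h^1(N)$ is constant. Since $\chi(N)=4d$, this constant is zero exactly when $\mathbf H$ is generically reduced.

Consider the quadruples $(C,\theta,F,p)$ as in the theorem, with $C\in\mathbf H^\circ$ and $F$ of charge $m$. The pairs $(C,\theta)$ form an étale scheme over $\mathbf H^\circ$.

* If $m>0$, then $F$ has $8m-3$ moduli, and $[p]$ varies in an open subset of $\mathbb P\operatorname{Hom}(F,L)=\mathbb P^{4d-1}$.
* If $m=0$, then $[p]$ varies in an open subset of $\operatorname{Gr}(2,H^0(L))$, which has dimension $4d-4$.

So, after an étale base change to obtain universal sheaves, the quadruples form a smooth family $\mathbf P$ of pure dimension $8n-4$. Each component of $\mathbf P$ dominates $\mathbf H$.

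*Claim: $\mathbf P$ is nonempty, and if $h^1(N)>0$ it has a point with $\xi\ne0$.*

Every smooth curve has an ineffective theta-characteristic. This is the classical fact that the theta constants do not all vanish, which holds because $|4\Theta|$ has no base points. Fix $C\in\mathbf H^\circ$ and such a $\theta$.

First let $m=0$. Two general sections $x_1,x_2$ of $U=\mathcal O(1)^d$ give a surjection $p:\mathcal O^2\to L$, with $\xi=\rho_U(x_1\wedge x_2)$. The elements $x_1\wedge x_2$ span $H^0(\wedge^2U)$, and $\rho_U$ is surjective by Lemma 4.3. So if $H^1(N)\neq 0$, then $\xi\ne0$ for general $p$.

For $m>0$, use the sheaves (8) with $\lambda=(1,\epsilon,\dots,\epsilon)$. On $\mathbb P^3\setminus Y$ they form a family of vector bundles, trivial at $\epsilon=0$. Since $H^1(L)=0$, we have $H^1(F_\lambda\otimes L)=0$ near $\epsilon=0$, and $p$ extends to a family of surjections. If $\xi\ne0$ at $\epsilon=0$, the same holds nearby. For $\epsilon\ne0$, the sheaf $F_\lambda$ is an instanton bundle with $H^2(S^2F_\lambda)=0$. This proves the claim.

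Choose a component $\mathbf P_0$ of $\mathbf P$ through the point given by the claim. By part 1, taking kernels maps $\mathbf P_0$ into $\partial\mathcal I(n)$. This map has finite fibres, because $E$ determines $E^{**}\to Q_E$. Since $\dim\mathcal I(n)=8n-3$, the closure of the image is an irreducible component of $\partial\mathcal I(n)$, of dimension $8n-4$.

If $\mathbf H$ is generically reduced, part 2 gives reduced smoothings. Otherwise, $\xi$ is a nonzero section of a vector bundle on $\mathbf P_0$ with fibres $H^1(N)$. It is therefore nonzero at the general point, and Lemma 4.4 rules out a reduced smoothing there. ∎

## 7. Sharpness of Theorem A

Let $C=\ell_1\cup\ell_2\subset\mathbb P^3$ be a singular conic, and let $L$ be a line bundle on $C$ of bidegree $(2,1)$ or $(3,0)$. It is globally generated and $H^1(L)=0$. Let $E$ be the kernel of a surjection $p:\mathcal O^2\to L$.

The triple $(C,L,p)$ deforms to one in which the conic is smooth. There $L$ has degree three, so it equals $\theta(2)$, and the kernel is smoothable by Theorem D. Thus $E$ lies in the closure of the locally free locus in the stack of coherent sheaves, and so $E$ has a smoothing. Note that $L^D=\mathcal O_C(3)\otimes L^{-1}$.

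* **Bidegree $(2,1)$.** Here $H^*(L(-2))=0$, so $E$ is an instanton sheaf in $\partial\mathcal I(2)$ and $Q_E$ is semistable. But $L^D$ has bidegree $(1,2)$, so $Q_E$ is not a theta sheaf. Hence part 2 of Theorem A fails for semistable $Q$. In particular, the word "reduced" cannot simply be deleted from Perrin's theorem.
* **Bidegree $(3,0)$.** Again $L\not\cong L^D$. Nor is $L$ an extension of the theta sheaves $\mathcal O_{\ell_1}(1)$ and $\mathcal O_{\ell_2}(1)$, in either order, since it contains $\mathcal O_{\ell_1}(2)$. Hence part 1 fails without semistability.

## References

[BH] W. Barth, K. Hulek, *Monads and moduli of vector bundles*, Manuscripta Math. 25 (1978).

[Ch] X. Chen, *Point singularities and bubbling in degenerations of rank-two bundles on threefolds*, arXiv:2606.25110.

[EPW] D. Eisenbud, S. Popescu, C. Walter, *Lagrangian subbundles and codimension 3 subcanonical subschemes*, Duke Math. J. 107 (2001).

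[GJ] M. Gargate, M. Jardim, *Singular locus of instanton sheaves on $\mathbb P^3$*, arXiv:1407.0897.

[JMaT] M. Jardim, M. Maican, A. S. Tikhomirov, *Moduli spaces of rank 2 instanton sheaves on the projective space*, Pacific J. Math. 291 (2017), 399–424.

[JMT1] M. Jardim, D. Markushevich, A. S. Tikhomirov, *New divisors in the boundary of the instanton moduli space*, arXiv:1501.00736.

[JMT2] M. Jardim, D. Markushevich, A. S. Tikhomirov, *Two infinite series of moduli spaces of rank 2 sheaves on $\mathbb P^3$*, arXiv:1604.01605.

[Mu] D. Mumford, *Further pathologies in algebraic geometry*, Amer. J. Math. 84 (1962).

[OSS] C. Okonek, M. Schneider, H. Spindler, *Vector Bundles on Complex Projective Spaces*, Birkhäuser, 1980.

[P] N. Perrin, *Déformations de fibrés vectoriels sur les variétés de dimension 3*, arXiv preprint, December 2001. Numbering refers to this version.

[T] A. S. Tikhomirov, *Moduli of mathematical instanton vector bundles with odd $c_2$ on projective space*, Izv. Math. 76 (2012); *Moduli of mathematical instanton vector bundles with even $c_2$ on projective space*, Izv. Math. 77 (2013).
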